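\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\normt}[1]{\Vert #1\Vert_{(t)}}
\newcommand{\nt}[1]{\Vert #1\Vert_{\tau}}
\newcommand{\scalar}[2]{\langle #1 , #2\rangle}
\newcommand{\xopt}{x^*_t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the Belinschi--Collins--Nechita theorem]{A short proof of the Belinschi--Collins--Nechita theorem on the minimum output entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The output spectra of a large random quantum channel fill a convex body $K_{k,t}$, defined by duality from a free compression norm. Belinschi, Collins and Nechita proved that all the $\ell^p$ norms, $p>1$, are maximized on this body by one vector $(a,b,\ldots,b)$, and deduced that additivity of the minimum output entropy can fail by almost one bit.

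We give a short proof of their theorem which starts from the definition of freeness. It uses no free convolution and never differentiates the norm. The same argument shows that the maximizer is unique up to permutation, and that it minimizes every R\'enyi entropy of order at least $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathcal A,\tau)$ be a tracial von Neumann algebra containing a copy of $\C^k$, with the uniform trace, and a projection $p_t$ of trace $t$ which is free from it. Compression by $p_t$ defines the $(t)$-norm $\normt{x}=\norm{p_txp_t}$ on $\R^k$. The probability vectors which are dominated, as linear forms, by this norm make up a convex body $K_{k,t}$. Belinschi, Collins and Nechita identified this body as the limit of the set of output spectra of a random quantum channel \cite{bcn1}. The main result of their subsequent paper \cite{bcn2} is the following (see Theorem \ref{thm:main} for the precise statement).

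\begin{theorem}\label{thm:intro}
There is a vector $\xopt=(a,b,\ldots,b)\in K_{k,t}$, with $a>b$, which maximizes the $\ell^p$ norm on $K_{k,t}$ for all $p>1$ simultaneously.
\end{theorem}

This determines the limiting minimum output entropy (MOE) of the channel, and leads to violations of the additivity of the MOE arbitrarily close to $\log 2$.

The proof in \cite{bcn2} describes the $(t)$-norm by free convolution powers and subordination, and computes its Hessian. It then finds a direction of ascent at each vector taking three or more values, compares the two-valued vectors by a long computation, and treats the points of non-differentiability with Straszewicz's theorem. The simpler estimates of Collins, Fukuda and Zhong \cite{cfz} suffice for a violation of additivity, but do not give the exact maximum.

In this paper we prove Theorem \ref{thm:intro} with three short lemmas. Two of them show that the boundary of $K_{k,t}$ is governed by the inequality
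\begin{equation}\label{eq:fidelity}
\sum_{i=1}^k\sqrt{\lambda_i}\geq\sqrt{k(1-t)}.
\end{equation}
One obtains \eqref{eq:fidelity} from the triangle inequality in $L^2(\mathcal A,\tau)$, and the other attains equality with a geometric series. The third lemma bounds $u^{2p}$ by a quadratic polynomial, using Rolle's theorem. No result of \cite{bcn1,bcn2} enters the proof.

The description \eqref{eq:fidelity} of $K_{k,t}$ is not new. Lovitz and Wu \cite{lw} state it as a bound on the fidelity with the maximally mixed state and attribute it to \cite{bcn2}, where it is implicit in Proposition 3.4 and the formula for the gradient of the $(t)$-norm. A related body, for another ensemble, is computed by free convolution in \cite{llnw}. It is also known that vectors $(a,b,\ldots,b)$ are extremal for one entropy when another is fixed \cite{ht,bs,si}. Theorem \ref{thm:intro} can therefore be assembled from the subordination formula and the theorem of Berry and Sanders \cite{bs}, whose proof is a variational analysis of triples of coordinates. Our contribution is to replace each of these two ingredients by a direct argument of a few lines.

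The devices we use have classical sources. Sorting words by their first letter underlies the construction of free products \cite{vdn} and many norm estimates in them, such as \cite{rx}. The normalization in Lemma \ref{lem:attained} comes from the fact that a product of two free centered elements has spectral radius equal to the product of their $L^2$ norms \cite{hl}, which Lehner used to locate spectra \cite{lehner}. Bounding a function by an interpolating polynomial is the Chebyshev--Markov method for moment problems \cite{ks}.

Section \ref{sec:main} contains the definitions and the statement, and Section \ref{sec:proof} contains the whole proof. Sections \ref{sec:MOE} and \ref{sec:violation} draw the consequences for random channels and for the additivity problem.

\section{Definitions and the main result}\label{sec:main}

\subsection{The $(t)$-norm}

Fix an integer $k\geq2$ and $t\in(0,1]$. Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $q_1,\ldots,q_k\in\mathcal A$ be mutually orthogonal projections of trace $1/k$, and let $\mathcal R$ be their complex span. Let $p_t\in\mathcal A$ be a projection of trace $t$ which is \emph{free} from $\mathcal R$. This means that a product whose factors are centered (that is, of trace zero) and taken alternately from $\mathcal R$ and from $\mathrm{span}(1,p_t)$ is itself centered.

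\begin{definition}
We identify $x\in\R^k$ with $\sum_ix_iq_i\in\mathcal R$, and set $\normt{x}=\norm{p_txp_t}$, where $\norm{\cdot}$ is the operator norm.
\end{definition}

\subsection{The convex body $K_{k,t}$}

Write $\Delta_k=\{\lambda\in\R_+^k : \sum_i\lambda_i=1\}$ for the probability simplex, and put
\[
K_{k,t}=\{\lambda\in\Delta_k : \scalar{\lambda}{x}\leq\normt{x}\text{ for all }x\in\Delta_k\}.
\]
This set is compact and convex.

\subsection{Main result}

With $e_1=(1,0,\ldots,0)$, define
\[
\xopt=(a,b,\ldots,b),\qquad a=\normt{e_1},\qquad b=\frac{1-a}{k-1}.
\]
The first assertion below is \cite[Theorem 2.4]{bcn2}. The value of $a$ is classical, and we recover it along the way.

\begin{theorem}\label{thm:main}
For every $p\in(1,\infty]$, the vector $\xopt$ belongs to $K_{k,t}$ and maximizes the $\ell^p$ norm on it. The only maximizers are the permutations of $\xopt$. Moreover $a>b$, and
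\[
a=\begin{cases}
\frac1k\big(\sqrt{1-t}+\sqrt{t(k-1)}\big)^2&\text{if }t<1-1/k,\\
1&\text{if }t\geq1-1/k.
\end{cases}
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Strategy of the proof}

Put
\[
S(\lambda)=\sum_{i=1}^k\sqrt{\lambda_i},\qquad c=\sqrt{k(1-t)}.
\]
We show that $S\geq c$ on $K_{k,t}$, and that every probability vector with $S=c$ lies in $K_{k,t}$. In the variables $u_i=\sqrt{\lambda_i}$ we then control $\sum u_i$ and $\sum u_i^2$, so it is enough to bound $u^{2p}$ by a suitable quadratic polynomial.

\subsection{The Hilbert space of words}

We may assume that $\mathcal A$ is generated by $\mathcal R$ and $p_t$. It acts isometrically, by left multiplication, on $\cH=L^2(\mathcal A,\tau)$, whose norm is $\nt{x}=\tau(x^*x)^{1/2}$. To a unit vector $\xi\in p_t\cH$ we attach the probability vector
\[
\lambda(\xi)=\big(\nt{q_1\xi}^2,\ldots,\nt{q_k\xi}^2\big).
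\]
For $x\in\Delta_k$ the operator $p_txp_t$ is positive, so
\begin{equation}\label{eq:sup}
\normt{x}=\sup\{\scalar{\lambda(\xi)}{x} : \xi\in p_t\cH,\ \nt{\xi}=1\}.
\end{equation}
In particular, each $\lambda(\xi)$ belongs to $K_{k,t}$.

The element $z=p_t/t-1$ is centered, and $\nt{z}^2=(1-t)/t$. Call \emph{word} a nonempty product in which $z$ alternates with centered elements of $\mathcal R$. By freeness, words have trace zero. Let $\cH_1$ be the closed span of the words beginning with $z$. Let $\cH_0$ be the closed span of $1$ and the words beginning with a centered element of $\mathcal R$. If $v$ and $w$ are such generators of $\cH_0$ and $\cH_1$ respectively, then $v^*w$ is a word, so $v\perp w$. Together the generators span the $*$-algebra generated by $\mathcal R$ and $p_t$. Hence $\cH=\cH_0\oplus\cH_1$.

By construction, $z$ maps $\cH_0$ into $\cH_1$, and centered elements of $\mathcal R$ map $\cH_1$ into $\cH_0$. It follows that
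\begin{equation}\label{eq:free}
\nt{x\eta}=\nt{x}\nt{\eta}\qquad\text{if}\quad
\begin{cases}
x\in\mathcal R\text{ and }\eta\in\cH_1,\text{ or}\\
x\in\mathrm{span}(1,p_t)\text{ and }\eta\in\cH_0.
\end{cases}
\end{equation}
Indeed, in both cases the centered element $x^*x-\tau(x^*x)$ sends $\eta$ to a vector orthogonal to $\eta$.

\subsection{The sum of square roots on $K_{k,t}$}

\begin{lemma}\label{lem:bound}
Every $\lambda\in K_{k,t}$ satisfies $S(\lambda)\geq c$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $\cH_1$. By \eqref{eq:free},
\[
\norm{Qq_i}=\norm{q_iQ}\leq1/\sqrt k,\qquad \norm{(1-Q)p_t}=\norm{p_t(1-Q)}\leq\sqrt t.
\]
For a unit vector $\xi\in p_t\cH$, the second bound gives $\nt{Q\xi}^2\geq1-t$. The first bound then gives
\[
\sqrt{1-t}\leq\nt{Q\xi}\leq\sum_i\nt{Qq_i(q_i\xi)}\leq\frac1{\sqrt k}\sum_i\nt{q_i\xi}.
\]
Thus every $\lambda(\xi)$ lies in $B=\{\mu\in\Delta_k : S(\mu)\geq c\}$.

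The set $B$ is compact and convex, because $S$ is continuous and concave. If $\lambda\in\Delta_k\setminus B$, there is therefore $x\in\R^k$ with $\scalar{\lambda}{x}>\max_{\mu\in B}\scalar{\mu}{x}$. After adding a large multiple of $(1,\ldots,1)$ and rescaling, we may take $x\in\Delta_k$. Then \eqref{eq:sup} gives $\scalar{\lambda}{x}>\normt{x}$, so $\lambda\notin K_{k,t}$.
\end{proof}

\begin{lemma}\label{lem:attained}
Every $\lambda\in\Delta_k$ with $S(\lambda)=c$ belongs to $K_{k,t}$.
\end{lemma}

\begin{proof}
Since $c=S(\lambda)\geq1$, we have $t<1$. Define $y\in\mathcal R$ by
\[
1+y=\frac kc\sum_i\sqrt{\lambda_i}\,q_i.
\]
Then $\tau(y)=0$ and $\nt{q_i(1+y)}^2=\lambda_i/(1-t)$. Summing over $i$ gives $\nt{y}^2=t/(1-t)$, that is, $\nt{y}\nt{z}=1$. By \eqref{eq:free}, $yz$ is an isometry of $\cH_0$ into itself. As $\tau((yz)^n)=0$ for $n\geq1$, the vectors $(yz)^n$, $n\geq0$, are orthonormal. So
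\[
\zeta_N=\frac1{\sqrt N}\sum_{n=0}^{N-1}(yz)^n
\]
is a unit vector of $\cH_0$, and $\nt{\zeta_N-yz\zeta_N}\to0$ as $N\to\infty$.

By \eqref{eq:free}, $\xi_N=p_t\zeta_N/\sqrt t$ is a unit vector of $p_t\cH$. Since $p_t=t(1+z)$,
\[
\xi_N=\sqrt t\,(1+y)z\zeta_N+\sqrt t\,(\zeta_N-yz\zeta_N).
\]
The last term tends to zero and $z\zeta_N\in\cH_1$. Applying \eqref{eq:free} again,
\[
\nt{q_i\xi_N}\longrightarrow\sqrt t\,\nt{q_i(1+y)}\nt{z}=\sqrt{\lambda_i}.
\]
Hence $\lambda=\lim\lambda(\xi_N)$ belongs to the closed set $K_{k,t}$.
\end{proof}

\subsection{A quadratic majorant}

\begin{lemma}\label{lem:quadratic}
Let $0<\beta<\alpha$, and let $f\in C^1([0,\alpha])$ have a strictly convex derivative with $f'(0)=0$. If $u\in[0,\alpha]^k$ satisfies
\[
\sum_iu_i\geq\alpha+(k-1)\beta\qquad\text{and}\qquad\sum_iu_i^2=\alpha^2+(k-1)\beta^2,
\]
then $\sum_if(u_i)\leq f(\alpha)+(k-1)f(\beta)$. Equality holds only if $u$ is a permutation of $(\alpha,\beta,\ldots,\beta)$.
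\end{lemma}

\begin{proof}
Let $P(s)=r_0+r_1s+r_2s^2$ be the polynomial for which $g=f-P$ satisfies $g(\alpha)=g(\beta)=g'(\beta)=0$. The function $g'$ is strictly convex. It vanishes at $\beta$ and, by Rolle's theorem, at some $\theta\in(\beta,\alpha)$. It is therefore positive on $[0,\beta)$, negative on $(\beta,\theta)$ and positive on $(\theta,\alpha]$. Consequently $g<0$ on $[0,\alpha]\setminus\{\alpha,\beta\}$, and $r_1=-g'(0)<0$. By the assumptions on $u$,
\[
\sum_if(u_i)\leq\sum_iP(u_i)\leq P(\alpha)+(k-1)P(\beta)=f(\alpha)+(k-1)f(\beta).
\]
In case of equality each $u_i$ is $\alpha$ or $\beta$, and the value of $\sum u_i^2$ shows that $\alpha$ occurs exactly once.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $t\geq1-1/k$. Then $e_1\in K_{k,t}$. For $t=1-1/k$ this is Lemma \ref{lem:attained}. For larger $t$ we have $\tau(q_1\wedge p_t)\geq1/k+t-1>0$, and a unit vector $\xi$ in the range of $q_1\wedge p_t$ has $\lambda(\xi)=e_1$. Hence $a=1$ and $\xopt=e_1$. The permutations of $e_1$ are exactly the maximizers of the $\ell^p$ norm on the whole simplex, so this case is settled.

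Suppose now that $t<1-1/k$, and set
\[
\alpha=\frac{\sqrt{1-t}+\sqrt{t(k-1)}}{\sqrt k},\qquad
\beta=\frac{\sqrt{1-t}-\sqrt{t/(k-1)}}{\sqrt k}.
\]
These numbers satisfy
\[
0<\beta<\alpha,\qquad\alpha+(k-1)\beta=c,\qquad\alpha^2+(k-1)\beta^2=1.
\]
By Lemma \ref{lem:attained}, $(\alpha^2,\beta^2,\ldots,\beta^2)\in K_{k,t}$.

Let $\lambda\in K_{k,t}$ and $u_i=\sqrt{\lambda_i}$. Lemma \ref{lem:bound} and the Cauchy--Schwarz inequality give, for each $i$,
\[
c\leq\sum_ju_j\leq u_i+\sqrt{(k-1)(1-u_i^2)}.
\]
As a function of $u_i$, the right-hand side is strictly decreasing on $[1/\sqrt k,1]$, and it equals $c$ at the point $\alpha$ of this interval. So $u_i\leq\alpha$. If $u_i=\alpha$, then Cauchy--Schwarz is an equality and the other $u_j$ all equal $\beta$.

By \eqref{eq:sup} and the definition of $K_{k,t}$, the number $a=\normt{e_1}$ is the maximum of $\lambda_1$ on $K_{k,t}$. We have thus shown that $\xopt=(\alpha^2,\beta^2,\ldots,\beta^2)$, and proved the case $p=\infty$. For $1<p<\infty$, apply Lemma \ref{lem:quadratic} to $u$ and $f(s)=s^{2p}$. It gives
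\[
\sum_i\lambda_i^p\leq a^p+(k-1)b^p,
\]
with equality only at the permutations of $\xopt$.
\end{proof}

Although the proof did not need it, the lemmas also give the full description
\begin{equation}\label{eq:body}
K_{k,t}=B=\{\lambda\in\Delta_k : S(\lambda)\geq c\}.
\end{equation}
For $t\geq1-1/k$, both sets contain every vertex of $\Delta_k$. Otherwise $c>1$, so a point of $B$ with $S>c$ has two positive coordinates. These can be perturbed in opposite directions, so the point is not extreme. Thus all the extreme points of $B$ lie in $K_{k,t}$ by Lemma \ref{lem:attained}, and \eqref{eq:body} follows from Lemma \ref{lem:bound} and convexity.

\section{Minimum output entropy of random quantum channels}\label{sec:MOE}

\subsection{R\'enyi entropies on $K_{k,t}$}

For $\lambda\in\Delta_k$, let $H_p(\lambda)=(1-p)^{-1}\log\sum_i\lambda_i^p$. The limiting cases are the Shannon entropy $H=H_1$ and $H_\infty(\lambda)=-\log\max_i\lambda_i$. The entropy of a quantum state is that of its eigenvalues.

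\begin{corollary}\label{cor:renyi}
For every $p\in[1/2,\infty]$, the vector $\xopt$ minimizes $H_p$ on $K_{k,t}$.
\end{corollary}

\begin{proof}
We may assume $t<1-1/k$, since otherwise $H_p(\xopt)=0$. The case $p>1$ is Theorem \ref{thm:main}. For $p=1$, use $f(s)=s^2\log s^2$ in the last step of its proof, and for $1/2<p<1$ use $f(s)=-s^{2p}$. Both functions satisfy the hypotheses of Lemma \ref{lem:quadratic}. The case $p=1/2$ follows from Lemma \ref{lem:bound}, because $S(\xopt)=c$.
\end{proof}

The order $1/2$ cannot be lowered when $k\geq3$ and $t<1-1/k$. Indeed, for $0<p<1/2$ the function $f(s)=s^{2p}$ has a strictly convex derivative on $(0,\alpha]$. The proof of Lemma \ref{lem:quadratic} still gives $f<P$ on $[0,\alpha]\setminus\{\alpha,\beta\}$, and the sign of $r_1$ is irrelevant when $S(\lambda)=c$. Hence $H_p(\lambda)<H_p(\xopt)$ for every $\lambda\in\Delta_k$ with $S(\lambda)=c$ which is not a permutation of $\xopt$. Such points exist, since the equations $\sum u_i=c$, $\sum u_i^2=1$ define a sphere of dimension $k-2$ through $(\alpha,\beta,\ldots,\beta)$. They lie in $K_{k,t}$ by Lemma \ref{lem:attained}.

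\subsection{The large $n$ limit}

From now on $t<1$. Let $W_n:\C^{d_n}\to\C^k\otimes\C^n$ be a Haar distributed isometry, with $d_n\sim tkn$, and consider the channel
\[
\Phi_n(X)=[\mathrm{id}\otimes\mathrm{Tr}](W_nXW_n^*).
\]
Write $H_p^{\min}(\Phi_n)$ for the minimum of $H_p(\Phi_n(\rho))$ over all states $\rho$. Let $K_n\subset\Delta_k$ be the set of eigenvalue vectors, in any order, of the outputs of pure states. The link with $K_{k,t}$ is the main theorem of \cite{bcn1}.

\begin{theorem}[\cite{bcn1}]\label{thm:bcn1}
Almost surely, each open subset of $\Delta_k$ containing $K_{k,t}$ contains $K_n$ for all large $n$, and each compact subset of the interior of $K_{k,t}$ is contained in $K_n$ for all large $n$.
\end{theorem}

For $p\geq1$, the following consequence is \cite[Theorem 5.2]{bcn2}.

\begin{corollary}\label{cor:MOE}
For every $p\in[1/2,\infty]$, almost surely, $H_p^{\min}(\Phi_n)\to H_p(\xopt)$.
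\end{corollary}

\begin{proof}
The entropy $H_p$ is quasi-concave on states, so $H_p^{\min}(\Phi_n)=\min_{K_n}H_p$. By \eqref{eq:body}, the convex set $K_{k,t}$ has nonempty interior in $\Delta_k$, so it is the closure of its interior. Since $H_p$ is continuous, Theorem \ref{thm:bcn1} gives $\min_{K_n}H_p\to\min_{K_{k,t}}H_p$. Now apply Corollary \ref{cor:renyi}.
\end{proof}

\section{Violation of additivity}\label{sec:violation}

Hastings \cite{has} disproved the additivity of the MOE by applying a random channel and its complex conjugate to the maximally entangled (Bell) state $E_{d_n}$. In the present model, Collins and Nechita computed the resulting output.

\begin{theorem}[\cite{cn1}]\label{thm:bell}
Almost surely, the eigenvalues of $[\Phi_n\otimes\bar\Phi_n](E_{d_n})$ converge to those listed in the vector $\gamma\in\Delta_{k^2}$ with entries $\gamma_1=t+(1-t)/k^2$ and $\gamma_j=(1-t)/k^2$ for $j\geq2$.
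\end{theorem}

Let $h(s)=H(s,1-s)$. By Corollary \ref{cor:MOE} and Theorem \ref{thm:bell}, the entropy of the Bell output minus $2H_1^{\min}(\Phi_n)$ converges almost surely to
\[
D(k,t)=h(\gamma_1)+(1-\gamma_1)\log(k^2-1)-2h(a)-2(1-a)\log(k-1).
\]
Whenever $D(k,t)<0$, additivity fails for the pair $(\Phi_n,\bar\Phi_n)$ for all large $n$. We recover the one bit violation of \cite{bcn2}.

\begin{proposition}
We have $D(k,t)>-\log2$ for all $k\geq2$ and $t\in(0,1)$. For fixed $t$, $D(k,t)\to-h(t)$ as $k\to\infty$. In particular, $D(k,1/2)\to-\log2$.
\end{proposition}

\begin{proof}
The limit follows from $a=t+O(k^{-1/2})$ and $\gamma_1=t+O(k^{-2})$.

For the bound we may assume $t<1-1/k$, since otherwise $a=1$ and $D(k,t)\geq0$. Then $a<1$ and $(1-t)(k-1)>t$, so the formula for $a$ gives $a>t+1/k>\gamma_1$. Since $h$ is concave and $\gamma_1\geq1/k^2$,
\[
h(a)-h(\gamma_1)\leq(a-\gamma_1)h'(\gamma_1)\leq(a-\gamma_1)\log(k^2-1).
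\]
Together with $2\log(k-1)<\log(k^2-1)$, this yields $-D(k,t)<h(a)\leq\log2$.
\end{proof}

The function $D$ is the one studied in \cite[Theorem 6.3]{bcn2}. A numerical evaluation there shows that $D(k,\cdot)$ takes negative values exactly when $k\geq183$. We have not repeated that evaluation, which plays no role in Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{bcn1} S.~T. Belinschi, B. Collins and I. Nechita, \emph{Eigenvectors and eigenvalues in a random subspace of a tensor product}, Invent. Math. \textbf{190} (2012), 647--697.

\bibitem{bcn2} S.~T. Belinschi, B. Collins and I. Nechita, \emph{Almost one bit violation for the additivity of the minimum output entropy}, Comm. Math. Phys. \textbf{341} (2016), 885--909. Statement numbers refer to arXiv:1305.1567.

\bibitem{bs} D.~W. Berry and B.~C. Sanders, \emph{Bounds on general entropy measures}, J. Phys. A \textbf{36} (2003), 12255--12265.

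\bibitem{cfz} B. Collins, M. Fukuda and P. Zhong, \emph{Estimates for compression norms and additivity violation in quantum information}, arXiv:1408.3957.

\bibitem{cn1} B. Collins and I. Nechita, \emph{Random quantum channels I: graphical calculus and the Bell state phenomenon}, Comm. Math. Phys. \textbf{297} (2010), 345--370.

\bibitem{hl} U. Haagerup and F. Larsen, \emph{Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras}, J. Funct. Anal. \textbf{176} (2000), 331--367.

\bibitem{ht} P. Harremo\"es and F. Tops{\o}e, \emph{Inequalities between entropy and index of coincidence derived from information diagrams}, IEEE Trans. Inform. Theory \textbf{47} (2001), 2944--2960.

\bibitem{has} M.~B. Hastings, \emph{Superadditivity of communication capacity using entangled inputs}, Nature Physics \textbf{5} (2009), 255--257.

\bibitem{ks} S. Karlin and W.~J. Studden, \emph{Tchebycheff systems: with applications in analysis and statistics}, Interscience, 1966.

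\bibitem{lehner} F. Lehner, \emph{On the computation of spectra in free probability}, J. Funct. Anal. \textbf{183} (2001), 451--471.

\bibitem{llnw} D. Leung, B. Lovitz, I. Nechita and P. Wu, \emph{Counterexamples to additivity of minimum output $p$-R\'enyi entropy of quantum channels for all $p\geq0$}, arXiv:2607.15210.

\bibitem{lw} B. Lovitz and P. Wu, \emph{Superadditivity of classical communication over quantum channels via random and deterministic permutations}, arXiv:2608.25961.

\bibitem{rx} \'E. Ricard and Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. \textbf{599} (2006), 27--59.

\bibitem{si} Y. Sakai and K. Iwata, \emph{Sharp bounds between two R\'enyi entropies of distinct positive orders}, arXiv:1605.00019.

\bibitem{vdn} D.~V. Voiculescu, K.~J. Dykema and A. Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

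\end{thebibliography}

\end{document}
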